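\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\algo}{\textsc{tri\`est}}
\newcommand{\base}{\textsc{tri\`est-base}}
\newcommand{\impr}{\textsc{tri\`est-impr}}
\newcommand{\Sam}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{TRI\`EST Revisited: A Short Proof of Concentration\\
for Triangle Counts with Fixed Memory Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{``Chiodo scaccia chiodo''} (one nail drives out another)
-- Italian proverb.
\smallskip

We give a one-page, self-contained proof of the concentration theorem of
De~Stefani, Epasto, Riondato, and Upfal for \base, which estimates the number of
triangles in an edge stream from a reservoir sample.

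The proof forces one triangle into the sample and makes room for it by dropping
other edges. Dropping edges creates no triangles, so the count can grow only a
little. The size-bias method turns this observation into a bound on both tails.
No graph coloring and no comparison with independent sampling are needed, and
the resulting condition on the memory is weaker than the original one.

The same idea gives an exponential tail bound for \impr\ and a short analysis of
its variance.
\end{abstract}

\section{Introduction}\label{sec:intro}
When a graph is too large to store, its triangles can be counted approximately
from a random sample of its edges. The \algo\ algorithms of De~Stefani et
al.~\cite{DERU} keep a sample of a \emph{fixed size} $M$, so their memory use is
known in advance. The price is paid in the analysis: the edges compete for the
same $M$ places, and even triangles with no common edge are not sampled
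independently.

The main accuracy guarantee of~\cite{DERU}, and the only one for \algo\ with a
logarithmic dependence on the failure probability, is the concentration theorem
for \base\ (Thm.~4.5 there, Thm.~\ref{thm:original} below). Its proof avoids the
dependencies by a detour through two auxiliary algorithms. The first samples
edges independently and is analyzed with the Hajnal--Szemer\'edi theorem. The
bound is carried over to the second at the cost of a factor $e\sqrt M$, which
leaves an implicit inequality to be solved for $M$. Finally, the second
algorithm is compared with \base.

\paragraph{Contributions}
We work with the reservoir directly.
\begin{itemize}
\item We prove the concentration theorem with its original constants, and in
  fact under a weaker hypothesis (Thm.~\ref{thm:base}). The proof consists of
  one coupling and one differential inequality, and the only tail bound it
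  quotes is Markov's inequality. It covers local counts and multigraphs without
  change.
\item We extend the coupling from a single sample to the whole history of the
  reservoir. For \impr\ this gives an exponential tail bound, where~\cite{DERU}
  uses Chebyshev's inequality, and it replaces the long case analysis of the
  variance (Thm.~\ref{thm:impr}).
\end{itemize}
The differential inequality is known~\cite{AB,GG}, and we reprove it in full.
Our contribution is to see that it applies to \algo\ and makes the whole detour
unnecessary.

\paragraph{Paper organization}
Sect.~\ref{sec:prelims} fixes the notation, and Sect.~\ref{sec:relwork} reviews
earlier work. The main proof is in Sect.~\ref{sec:base}. The rest of
Sect.~\ref{sec:algorithms} contains extensions that it does not depend on, and
Sect.~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}
A stream $e_1,e_2,\dotsc$ lists the edges of a simple graph in an arbitrary
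order, chosen without knowledge of the algorithm's coin flips. Let
$E^{(t)}=\{e_1,\dotsc,e_t\}$. We regard a triangle as a set of three edges and
write $\Delta^{(t)}$ for the set of triangles contained in $E^{(t)}$. We fix a
time $t$ with $\Delta^{(t)}\ne\emptyset$ (otherwise all estimations are $0$ and
exact) and put
\[
  T=|\Delta^{(t)}|,\qquad
  h=\max_{e\in E^{(t)}}\bigl|\{\lambda\in\Delta^{(t)}:e\in\lambda\}\bigr| .
\]

\paragraph{Reservoir sampling}
As in~\cite{DERU}, the memory size is an integer $M\ge6$. The sample after step
$s$ is $\Sam^{(s)}=E^{(s)}$ if $s\le M$. At a step $s>M$, with probability $M/s$
the edge $e_s$ replaces a uniformly chosen edge of the sample~\cite{Vitter}. In
other words, exactly one edge of $\Sam^{(s-1)}\cup\{e_s\}$ is \emph{discarded}:
each old edge with probability $1/s$, and $e_s$ with probability $(s-M)/s$.

For $s\ge M$, the sample $\Sam^{(s)}$ is a uniform $M$-subset of $E^{(s)}$. This
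follows by induction. An $M$-set containing $e_s$ arises from $s-M$ possible
previous samples, from each with probability $1/s$. Any other $M$-set arises
only from itself, with probability $(s-M)/s$.

\section{Related work}\label{sec:relwork}
We discuss only techniques for proving concentration, and refer to~\cite{DERU}
for the literature on triangle counting algorithms. Table~\ref{tab:comparison}
compares the closest arguments that apply to a sample of fixed size.

Janson~\cite{J04} showed that fractional colorings and H\"older's inequality can
take the place of equitable colorings when each color class is independent. To
use this for a reservoir, one needs in addition a substitute for independence,
such as the negative association of sampling without replacement~\cite{JP}.
Duppala et al.~\cite{DLLSV} treat read-$k$ families under negative association.
Their upper tail bound applies to triangle indicators, which are supermodular,
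but their lower tail bound is for submodular functions. Etgar et al.~\cite{EGLM}
count the triangles in a prefix of a randomly ordered stream, by applying the
Schudy--Sviridenko inequality to independent sampling and transferring the
result. Their dependence on $h$ is better than the one considered here, but their
constant is not explicit and the failure probability enters through a higher
power of its logarithm.

Our method is that of \emph{bounded size-bias couplings}, introduced for
concentration by Ghosh and Goldstein~\cite{GG}. Arratia and Baxendale~\cite{AB}
and Bartroff et al.~\cite{BGI} showed that a one-sided bound on the coupling is
enough. Lemma~\ref{lem:tail} is the moment generating function bound
of~\cite[Sect.~4]{AB}, combined with the usual way of size-biasing a sum of
indicators~\cite{GR}. Our proof of it is theirs, arranged to treat both tails at
once. A similar differential inequality already underlies Janson's lower tail
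bound~\cite{J90}. Swapping an item into a sample is the standard size-bias
coupling for the hypergeometric distribution (see, e.g.,~\cite{CGR}), and we do
it with three edges at a time. We know of no earlier application of these ideas
to \algo.

\begin{table}[ht]
\centering\small
\caption{Arguments for the concentration of triangle counts in a sample of fixed
size.}\label{tab:comparison}
\smallskip
\begin{tabular}{ccccl}
\toprule
Work & \shortstack{Both\\tails} & \shortstack{Explicit\\constants} &
\shortstack{Goes through\\independent sampling} & Results invoked\\
\midrule
\cite{DERU} & yes & yes & yes & Hajnal--Szemer\'edi, Chernoff, Stirling\\
\cite{DLLSV} & no & yes & yes & negative association, H\"older\\
\cite{EGLM} & yes & no & yes & Schudy--Sviridenko, Chernoff\\
Here & yes & yes & no & Markov\\
\bottomrule
\end{tabular}
\end{table}

\section{Algorithms and their analysis}\label{sec:algorithms}

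\subsection{The basic algorithm -- \base}\label{sec:base}

\subsubsection{Estimation}
Whenever an edge enters or leaves the sample, \base\ adds to or subtracts from a
counter the number of sampled triangles through that edge. The value
$\tau^{(t)}$ of the counter is therefore the number of triangles in
$\Sam^{(t)}$. The algorithm reports $\xi^{(t)}\tau^{(t)}$, where
\[
  \xi^{(t)}=\max\left\{1,\frac{t(t-1)(t-2)}{M(M-1)(M-2)}\right\}.
\]
Since the sample is uniform, it contains any given triangle with probability
$1/\xi^{(t)}$.

\subsubsection{Concentration}
Our goal is the following result.

\begin{theorem}[{\cite[Thm.~4.5]{DERU}}]\label{thm:original}
Given $\varepsilon,\delta\in(0,1)$, put
\[
  \Phi=\sqrt[3]{8\varepsilon^{-2}\,\frac{3h+1}{T}\,\ln\frac{(3h+1)e}{\delta}}
\]
and suppose that
$M\ge\max\bigl\{t\Phi\bigl(1+\tfrac12\ln^{2/3}(t\Phi)\bigr),\
12\varepsilon^{-1}+e^2,\ 25\bigr\}$. Then
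\[
  \Pr\bigl(|\xi^{(t)}\tau^{(t)}-T|<\varepsilon T\bigr)>1-\delta .
\]
\end{theorem}

We obtain it from a stronger statement.

\begin{theorem}\label{thm:base}
For all $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:base}
  \Pr\bigl(|\xi^{(t)}\tau^{(t)}-T|\ge\varepsilon T\bigr)
  \le 2\exp\left(-\frac{\varepsilon^2T}{12\,h\,\xi^{(t)}}\right).
\end{equation}
Moreover, for $\delta\in(0,1)$, this probability is less than $\delta$ whenever
\begin{equation}\label{eq:memory}
  M\ge t\,\sqrt[3]{24\,\varepsilon^{-2}\,\frac hT\,\ln\frac2\delta}\ .
\end{equation}
\end{theorem}

The proof has two steps:
\begin{enumerate}
\item a weighted count of events is concentrated if conditioning on any one of
  the events can raise it only a little;
\item conditioning on one triangle being sampled adds at most $3h$ triangles to
  the sample.
\end{enumerate}

\begin{lemma}[after~\cite{AB,GG}]\label{lem:tail}
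Let $D_1,\dotsc,D_T$ be events of positive probability, let
$X=\sum_i\mathbf 1_{D_i}/\Pr(D_i)$, and let $c>0$. Suppose that, for each $i$,
we can couple $X$ with a variable $X_i$, distributed as $X$ conditioned on
$D_i$, so that $X_i\le X+c$. Then, for all $\varepsilon\in(0,1)$,
\[
  \Pr(|X-T|\ge\varepsilon T)\le2\exp\left(-\frac{\varepsilon^2T}{4c}\right).
\]
\end{lemma}

\begin{proof}
Let $m(\theta)=\Ex[e^{\theta X}]$, a finite sum of exponentials. Whatever the
sign of $\theta$, the function $x\mapsto\theta e^{\theta x}$ is non-decreasing.
Hence
\[
  \theta m'(\theta)=\Ex\bigl[X\,\theta e^{\theta X}\bigr]
  =\sum_i\Ex\bigl[\theta e^{\theta X}\mid D_i\bigr]
  =\sum_i\Ex\bigl[\theta e^{\theta X_i}\bigr]
  \le T\theta e^{\theta c}\,m(\theta).
\]
This says that $F(\theta)=\ln m(\theta)-\frac Tc(e^{\theta c}-1)$ satisfies
$\theta F'(\theta)\le0$, so $F(\theta)\le F(0)=0$ for all real $\theta$. As
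$e^y-1\le y+y^2$ for $|y|\le1$, we get
\[
  \Ex\bigl[e^{\theta(X-T)}\bigr]\le e^{Tc\theta^2}
  \qquad\text{for }|\theta|\le1/c .
\]
With $\theta=\pm\varepsilon/(2c)$, Markov's inequality bounds each of the two
tails by $e^{Tc\theta^2-|\theta|\varepsilon T}=e^{-\varepsilon^2T/(4c)}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:base}]
The estimation is exact for $t\le M$, so let $t>M$ and write $\Sam=\Sam^{(t)}$.
The estimation $\xi^{(t)}\tau^{(t)}$ is the variable $X$ of
Lemma~\ref{lem:tail} for the events $\{\lambda\subseteq\Sam\}$,
$\lambda\in\Delta^{(t)}$.

Fix $\lambda$. The set $\Sam\setminus\lambda$ has at least $M-3$ edges. Let $R$
consist of $M-3$ of them, chosen uniformly at random. The distribution of $R$ is
invariant under permutations of $E^{(t)}\setminus\lambda$, so $R$ is a uniform
$(M-3)$-subset of that set. Thus $R\cup\lambda$ is distributed as $\Sam$
conditioned on $\lambda\subseteq\Sam$. A triangle that is in $R\cup\lambda$ but
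not in $\Sam$ must use one of the three edges of $\lambda$, and at most $3h$
triangles do so. Lemma~\ref{lem:tail} therefore applies with $c=3h\xi^{(t)}$,
and gives~\eqref{eq:base}.

Since $M\ge6$, we have $(M-1)(M-2)>M^2/2$, and so $\xi^{(t)}<2(t/M)^3$.
Under~\eqref{eq:memory},
\[
  \frac{\varepsilon^2T}{12\,h\,\xi^{(t)}}
  >\frac{\varepsilon^2T}{24\,h}\left(\frac Mt\right)^3\ge\ln\frac2\delta .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:original}]
We have $t\Phi>1$ because $T\le t^3$, so the hypothesis gives $M\ge t\Phi$. This
implies~\eqref{eq:memory}, as $8(3h+1)>24h$ and $(3h+1)e>2$.
\end{proof}

\subsubsection{Comparison with the original bound}
Condition~\eqref{eq:memory} shows which parts of the original hypothesis were
due to its proof. The factor $3h+1$ inside the logarithm paid for a union bound
over color classes. The factor $1+\frac12\ln^{2/3}(t\Phi)$ and the requirement
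$M\ge25$ paid for the passage from independent sampling to the reservoir. The
requirement $M\ge12\varepsilon^{-1}+e^2$ paid for the change of estimator. All
four can be dropped.

\subsection{The improved algorithm -- \impr}\label{sec:impr}

\subsubsection{Estimation}
For $\lambda\in\Delta^{(t)}$, let $t_\lambda$ be the arrival time of its last
edge and $A_\lambda$ the set of its other two edges. \impr\ counts $\lambda$ if
the event $D_\lambda=\{A_\lambda\subseteq\Sam^{(t_\lambda-1)}\}$ occurs, and at
time $t$ it reports
\[
  Y=\sum_{\lambda\in\Delta^{(t)}}\eta^{(t_\lambda)}\mathbf 1_{D_\lambda},
  \qquad\text{where }
  \eta^{(s)}=\max\left\{1,\frac{(s-1)(s-2)}{M(M-1)}\right\}.
\]
By uniformity $\Pr(D_\lambda)=1/\eta^{(t_\lambda)}$, so $Y$ also has the form
required by Lemma~\ref{lem:tail}.

\subsubsection{Concentration and variance}
Let $z$ count the unordered pairs of distinct triangles
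$\lambda,\gamma\in\Delta^{(t)}$ with $A_\lambda\cap A_\gamma\ne\emptyset$ and
$\min\{t_\lambda,t_\gamma\}>M+1$.

\begin{theorem}\label{thm:impr}
For $t>M$ and $\varepsilon\in(0,1)$,
\begin{align}
  \Pr(|Y-T|\ge\varepsilon T)
  &\le2\exp\left(-\frac{\varepsilon^2T}{8\,h\,\eta^{(t)}}\right),
  \label{eq:imprtail}\\
  \Var[Y]&\le T(\eta^{(t)}-1)+2z\,\frac{t-1-M}{M}.\label{eq:imprvar}
\end{align}
\end{theorem}

Inequality~\eqref{eq:imprvar} is~\cite[Thm.~4.13]{DERU}, except that the
statement there has $z$ in place of $2z$. Each unordered pair contributes two
covariances, and the factor $2$ cannot be omitted.\footnote{Suppose that there
are only two triangles, that they share an edge, and that they are closed by
$e_{t-1}$ and $e_t$. Fix $M\ge6$ and let $t$ grow, so that $z=1$. The covariance
of the two terms of $Y$ is $\eta^{(t-1)}\frac{M-2}{t-4}-1$. Hence
$\Var[Y]-2(\eta^{(t)}-1)=\frac{2M-6}{M-1}\cdot\frac tM+O(1)$, which eventually
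exceeds $t/M$.}

Since $Y$ depends on the sample at many different times, we need to couple
entire runs of the reservoir.

\begin{lemma}\label{lem:runs}
Let $u\le t$ and $B\subseteq A\subseteq E^{(u)}$, with $|A|\le M$. A run
$\Sam_A$ conditioned on $A\subseteq\Sam^{(u)}$ and a run $\Sam_B$ conditioned on
$B\subseteq\Sam^{(u)}$ can be coupled so that
\[
  \Sam_A^{(s)}\subseteq\Sam_B^{(s)}\cup A\qquad\text{for all }s\le t .
\]
\end{lemma}

\begin{proof}
The event $A\subseteq\Sam^{(u)}$ means that no edge of $A$ is discarded in the
first $u$ steps. If none is discarded before step $s$, where $M<s\le u$, then
step $s$ discards one with probability
\[
  \beta_s(A)=\frac{|A\cap E^{(s-1)}|+(s-M)\mathbf 1_{e_s\in A}}{s}<1,
\]
whatever else is in the sample. The event thus has probability
$\prod_s(1-\beta_s(A))$. Dividing the probability of each run in the event by
this product shows that $\Sam_A$ is the following Markov chain. At a step
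$M<s\le u$ it discards no edge of $A$, and it discards any other available edge
with the usual probability divided by $1-\beta_s(A)$. After step $u$ it follows
the usual rule. The same description holds for $\Sam_B$.

We build the coupling step by step. The runs agree for $s\le M$. Let $s>M$,
assume the inclusion at time $s-1$, and put
$C=(\Sam_A^{(s-1)}\cup\{e_s\})\setminus A$. Every edge of $C$ is available in
both runs. Since $\beta_s(A)\ge\beta_s(B)$ for $s\le u$, each such edge is at
least as likely to be discarded by $\Sam_A$ as by $\Sam_B$. We can therefore
couple the two choices so that, whenever $\Sam_B$ discards an edge of $C$,
$\Sam_A$ discards the same edge. This preserves the inclusion.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:impr}]
Fix $\lambda$ and apply Lemma~\ref{lem:runs} with $u=t_\lambda-1$,
$A=A_\lambda$, and $B=\emptyset$. If a triangle $\gamma$ is counted in the run
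conditioned on $D_\lambda$ but not in the unconditioned run, then $A_\gamma$
meets $A_\lambda$. There are at most $2h$ such triangles, each of weight at most
$\eta^{(t)}$. Lemma~\ref{lem:tail} with $c=2h\eta^{(t)}$
gives~\eqref{eq:imprtail}.

Each term of $Y$ has variance $\eta^{(t_\lambda)}-1\le\eta^{(t)}-1$. Now let
$\gamma\ne\lambda$, with $v=t_\gamma-1\le u$. The covariance of their terms is
$\Pr(D_\gamma\mid D_\lambda)/\Pr(D_\gamma)-1$. It is zero if $v\le M$, because
then $D_\gamma$ is certain. It is at most zero if
$A_\gamma\cap A_\lambda=\emptyset$, by the coupling just used. For the $z$
remaining pairs, write $A_\gamma=\{g,a\}$ with $g\in A_\lambda$. Then
$a\notin A_\lambda$, as two edges determine a triangle. Lemma~\ref{lem:runs}
with $B=\{g\}$ gives
\[
  \Pr(D_\gamma\mid D_\lambda)
  \le\Pr\bigl(a\in\Sam^{(v)}\mid g\in\Sam^{(u)}\bigr)
  =\Pr\bigl(a\in\Sam^{(v)}\mid g\in\Sam^{(v)}\bigr)
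  =\frac vM\Pr(D_\gamma).
\]
The first equality holds because the chance that $g$ survives from time $v$ to
time $u$ does not depend on the rest of $\Sam^{(v)}$. The covariance is thus at
most $(t-1-M)/M$, and~\eqref{eq:imprvar} follows by summing.
\end{proof}

\subsection{Local counts and multigraphs}
The proofs of Thms.~\ref{thm:original} and~\ref{thm:base} and
of~\eqref{eq:imprtail} use only that $\Delta^{(t)}$ is a family of $T$
three-element subsets of $E^{(t)}$, with no element in more than $h$ of them.
These results therefore hold for the local count at a vertex, with $T$ and $h$
computed from the triangles at that vertex. They also hold for multigraphs, with
parallel edges treated as distinct elements.

\subsection{Discussion}

\paragraph{On the dependencies}
The edges dropped to make room for $\lambda$ may destroy triangles anywhere in
the graph. This is how disjoint triangles come to depend on each other. We never
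have to measure the effect, because Lemma~\ref{lem:tail} asks only for an
\emph{upper} bound on the conditioned count, even for the lower tail.

\paragraph{On deletions}
The proof of~\eqref{eq:base} works for any uniform sample of a fixed size of at
least $3$. A sample maintained by random pairing is uniform given its
size~\cite[Thm.~1]{GLH}. So~\eqref{eq:base} holds for it conditionally on any
such size, with $M$ replaced by that size and $t$ by the current number of
edges. We do not revisit the unconditional bounds of~\cite{DERU} for their
fully-dynamic algorithm.

\paragraph{On the dependence on $h$}
We charge $\lambda$ for every triangle that shares an edge with it, although few
of these are typically sampled. This keeps the proof short and is enough for
Thm.~\ref{thm:original}, but we do not claim that the dependence on $h$ is
optimal. For large $h$ and moderate $\delta$, Chebyshev's inequality or the
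approach of~\cite{EGLM} can require less memory.

\section{Conclusions}\label{sec:concl}
Forcing some edges into a reservoir can only push other edges out. Together with
the size-bias method, this fact proves the concentration theorem for \base\ in
one page and under a weaker hypothesis. Applied to whole runs, it also controls
the tails and the variance of \impr.

\end{document}
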